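# Allocating Shared Resources via Fairness in Offers: Dominant Strategies without Money or Priors

Claude

*Autonomous unpublished manuscript*

## Abstract

A shared resource is allocated in each of $T$ rounds, without money, among agents whose value distributions are unknown to the principal. Existing mechanisms provide approximate equilibria, or utility guarantees from strategies that need not be best responses. In both cases, an agent's best action still depends on what the others will do.

We show that this dependence can be removed. In our mechanisms every agent has an *exactly dominant* strategy, and her expected utility from it is the same however the others behave. For a single item, and for every matroid constraint, she receives asymptotically the largest fraction of her ideal utility that an omniscient planner can promise. For an arbitrary downward-closed constraint she receives half of that fraction. For a single item we also give a deterministic mechanism with one-bit requests that achieves $0.745$ of the first-best welfare of symmetric agents. For every distribution, it is within a factor $1-O(\log n/n)$ of the best outcome of any one-bit mechanism.

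We complement this with an impossibility theorem. Dominant strategies cannot approach the first best, even with known distributions, randomization and arbitrary messages. Our bound on what they can guarantee is tight for an explicit family of distributions, for every number of agents.

## 1 Introduction

Computing clusters, scientific instruments and other shared resources are usually allocated without payments. Their users' needs change over time and are privately known. A mechanism must therefore give an agent a reason to pass when her need is low, and its only instrument is her future access to the resource.

In the standard model, $n$ agents compete for one item per round, with values independent across agents and rounds. Agent $i$ has a fair share $\alpha_i$. Her *ideal utility* is what she would earn from her favorite $\alpha_i$ fraction of the rounds. A popular mechanism is dynamic max-min fairness (DMMF), which serves the requesting agent with the fewest past wins. Under DMMF an agent can secure half of her ideal utility against any opponents [8].

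Onyeze, Banerjee, Fikioris and Tardos [1] asked how selfish agents would actually play. They showed that DMMF may have no pure equilibrium in fixed thresholds. For symmetric agents they found an adaptive policy against which no fixed threshold gains more than $o(T)$. Later mechanisms have approximate equilibria against all deviations [9, 10], or optimal robust guarantees [11, 12]. None of these results gives an agent a strategy that is best *whatever the others do*. Such a strategy is especially valuable here: if the principal does not know the agents' distributions, the agents are unlikely to know each other's.

A fixed rotation has dominant strategies, but it may deliver only a $1/n$ fraction of the ideal utility. We ask how much a mechanism with dominant strategies can deliver.

### 1.1 Dominant Strategies in Repeated Allocation: Our Results in Brief

Call a mechanism *isolating* if each agent has a dominant strategy whose expected utility does not depend on the others' behavior. The others may collude and react to everything she has done. In an isolating mechanism, all equilibria have the same payoffs, and these equal the robust guarantees. Our mechanisms are exactly isolating at a finite horizon. Only the utility bounds below carry a factor $1-\varepsilon$.

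Our first main result (Theorem 4.1) allows any downward-closed constraint on the set of agents served in a round. Let $\rho$ be the largest fraction of ideal utility that a planner who sees all values can promise to everyone.

> *There is a prior-free isolating mechanism giving every agent a $\rho/2$ fraction of her ideal utility. For matroids, the fraction is $\rho$.*

For a single item, $\rho=1-\prod_j(1-\alpha_j)\ge 1-1/e$. Measured against ideal utility, dominant strategies therefore cost nothing.

Our second main result (Theorem 5.2) goes beyond worst-case distributions. It uses the same messages as DMMF, after an initial choice from a menu. For all shares and distributions, every agent gets at least $0.745$ of her *fair floor* [11], which for symmetric agents is an equal share of the first best. For each distribution, no one-bit mechanism gives symmetric agents more than $1+O(\log n/n)$ times as much, even if they cooperate. For uniform values, the fraction of ideal utility is $1-O(1/n)$, compared with $1-O(\log n/n)$ in [1].

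The fair floor itself can be guaranteed if dominance is not required [11, 12]. Our third main result (Theorem 6.1) shows that *no mechanism with dominant strategies can guarantee it*. For every $n\ge2$ we exhibit distributions on which the best possible guarantee is exactly the value of optimal stopping, a constant factor below the first best. Equilibrium welfare is also bounded away from the first best (Theorem 6.3).

### 1.2 Overview of our Techniques

DMMF keeps track of wins. We instead keep track of *offers*, the rounds in which an agent would be served if she asked. Each agent holds tickets of the form "$\ell$ offers, of which you may accept $b$". If every ticket is certain to be honored, the others control only when her offers arrive. That timing is irrelevant to her, so she faces a single-agent problem.

The difficulty is to honor every ticket on every sample path. A statistical test that punishes suspicious behavior will not do, because it sometimes punishes an honest agent. We attach to each offer a price that measures how many offers an acceptance takes from other agents. Nobody pays this price. It only selects the ticket to which the offer is charged. The quotas then cap an agent's acceptance rate at each price separately, so she cannot concentrate her acceptances where they hurt most.

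For the impossibility theorem, we let the opponents answer every action of an agent with the continuation that is worst for her. Dominance turns these worst-case continuation values into the payments of a truthful one-shot auction. We bound that auction by averaging over an explicit correlated distribution of values.

### 1.3 Related work

The model is due to Guo, Conitzer and Reeves [2]. With known distributions, the first best can be approached in exact or approximate Bayesian equilibrium [3, 4, 5, 6]. Gorokh, Banerjee and Iyer [7] introduced ideal utility and the robust factor $1/2$. Lin et al. combined an approximate equilibrium with robust factors $1/2$ [9] and $0.61$ [10]. Csóka [11, 12], building on guaranteed utility mechanisms [13], proved that each agent can secure her fair floor. He notes that the securing strategy is not a prediction of play. Lin et al. [14] extend this approach to queued jobs. To our knowledge, no earlier mechanism obtains a constant fraction of ideal utility in dominant strategies.

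Several of our ingredients have precedents. Quotas go back to [3], and quotas conditioned on other agents' reports to Escobar and Toikka [15]. Proposition 3.3 is an online form of a serial quota dictatorship (see [16]). The telescoping identity in Lemma 4.2 is related to the externality accounts of [13]. Grouping rounds by price borrows from calibration [25], and our priorities use multiplicative weights [26]. Fictitious samples are a standard tool for prophet inequalities [24]. The random priorities in Section 5 adapt the quantile schedules of Correa et al. [21] and the arrival times of Peng and Tang [22].

On the negative side, Miller [17] showed that ex post incentive compatibility is costly in two-player repeated allocation games, and reducing a repeated game to a static program follows [18]. Our bound uses the stronger requirement of dominance. It is explicit and persists as $n\to\infty$.

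## 2 Preliminaries

There are $n\ge 2$ agents and $T$ rounds. At the start of round $t$, agent $i$ privately learns a value $V_i[t]\in[0,1]$ drawn from $\mathcal D_i$, independently across agents and rounds. The principal serves a set of agents from a downward-closed family $\mathcal F$ that contains all singletons. An agent's utility is the sum of her values in the rounds in which she is served.

Agent $i$ knows $\mathcal D_i$ and has a share $\alpha_i\in(0,1]$. In the *single-item* setting, $\mathcal F$ consists of the sets of size at most one, and $\sum_i\alpha_i=1$.

### 2.1 Mechanisms and Dominant Strategies

A mechanism is a finite protocol with public messages, coin flips and allocations. It may have an opening stage before any value is drawn. It is *prior-free* if it does not depend on the $\mathcal D_i$. In a *request mechanism*, such as DMMF, the agents' only messages in a round are simultaneous bits, one each.

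An *opposing strategy* for agent $i$ is any joint strategy of the others. It may depend on everything except her current and future values and private coins. A strategy of agent $i$ is *dominant* if it maximizes her expected utility against every opposing strategy. Its worst-case expected utility is her *robust utility*.

A mechanism is *isolating* if every agent has a dominant strategy that yields the same expected utility against all opposing strategies.

### 2.2 Utility Benchmarks

Let $Q$ be the quantile function of $\mathcal D$, and define
$$\nu(q)=\int_{1-q}^1Q(y)\,dy,\qquad \mathcal V(q)=\nu(q)/q .$$
The function $\nu$ is nondecreasing and $\mathcal V$ is nonincreasing. The *ideal utility* of agent $i$ is $\nu_i(\alpha_i)$ per round.

Let the random set $R$ contain each agent $i$ independently with probability $\alpha_i$. Put
$$\rho=\min_{u\ge0,\ u\ne 0}\ \frac{\mathbb E\big[\max_{I\in\mathcal F,\,I\subseteq R}\sum_{i\in I}u_i\big]}{\sum_i\alpha_iu_i}\ \in[1/n,1].$$
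No planner can give every agent more than a $\rho$ fraction of her ideal utility when $\mathcal D_i=\mathrm{Bernoulli}(\alpha_i)$. To see this, weight the utilities by a minimizing $u$. For a single item, $\rho=1-\prod_j(1-\alpha_j)$ [9]. For a matroid whose polytope contains $\alpha$, we have $\rho\ge1-1/e$ [23].

We use two more benchmarks for a single item. The *fair floor* [11] is
$$g(\alpha,\mathcal D)=\int_0^1Q(y)\,y^{1/\alpha-1}dy .$$
Thus $n\,g(1/n,\mathcal D)$ is the expected maximum of $n$ draws from $\mathcal D$.

The *optimal stopping value* is given by $P_0=0$ and $P_{k+1}=\mathbb E\max(V,P_k)$. With $q_k=\Pr[V\ge P_{n-k}]$, it satisfies
$$P_n=\sum_{k=1}^n r_{k-1}\,\nu(q_k),\qquad\text{where } r_k=\prod_{j\le k}(1-q_j).\tag{1}$$
As $n\to\infty$, the worst-case ratio of $P_n$ to the expected maximum tends to the constant $\Gamma\approx0.745$ [19, 20]. This constant is defined by
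$$\int_0^1\frac{\Gamma\,dm}{1-\Gamma+\Gamma m(1-\ln m)}=1.\tag{2}$$

## 3 Isolating Agents via Tickets

In this section we reduce the design of isolating mechanisms to an inequality about a single round.

### 3.1 Ticket Mechanisms

A *ticket* $(\ell,b)$ entitles its holder to $\ell$ offers, of which she may accept at most $b$. Its value is that of a multi-secretary problem: $M(0,b)=M(\ell,0)=0$ and
$$M(\ell,b)=\mathbb E\max\{M(\ell-1,b),\ V+M(\ell-1,b-1)\}.$$
Suppose $1\le b\le\ell$. Accepting values in the top $b/\ell$ quantile while the quota lasts earns $\mathcal V(b/\ell)\,\mathbb E\min(X,b)$, where $X\sim\mathrm{Bin}(\ell,b/\ell)$. Since $\mathbb E(b-X)^+=\frac12\mathbb E|X-b|\le\frac12\sqrt b$, we get
$$M(\ell,b)\ge\mathcal V(b/\ell)\big(b-\tfrac12\sqrt b\big).\tag{3}$$

A *ledger* assigns nonnegative, possibly fractional, masses to finitely many tickets. Its value is the mass-weighted sum of their values.

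**Definition 3.1 (Ticket Mechanism).** Each agent starts with a ledger that does not depend on the others' opening messages. In each round she is asked at most one question, which names a ticket $(\ell,b)$ in her ledger. She answers $a\in\{0,1\}$, and must answer $0$ if $b=0$.

The mechanism determines an *offer probability* $x\in[0,1]$, at most the mass of the named ticket. It serves her with probability $xa$ and moves mass $x$ from $(\ell,b)$ to $(\ell-1,b-a)$. Tickets with $\ell=0$ are discarded, and agents who are not asked are not served. We require:

- **(T1)** The named ticket and $x$ depend only on the earlier history and on answers given by other agents before, or simultaneously with, hers.
- **(T2)** For all possible answers, every ledger is empty after round $T$.

**Lemma 3.2.** *Every ticket mechanism is isolating. It is dominant to choose the most valuable available ledger and then, whenever $b\geq1$, to answer $1$ exactly when $V_i[t]\ge M(\ell-1,b)-M(\ell-1,b-1)$. The resulting expected utility is the value of the initial ledger.*

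*Proof.* Fix an opposing strategy. Let $Y_t$ be the agent's utility so far plus the value of her ledger. Condition on the past, the named ticket and $x$. By (T1), her current value $V$ still has law $\mathcal D_i$. The expected increment of $Y_t$ is
$$x\cdot\mathbb E\big[aV+M(\ell-1,b-a)-M(\ell,b)\big].$$
This is at most $0$ for every strategy, and it equals $0$ for the stated one. By (T2), $Y_T$ is her total utility. ∎

With equal shares there is a simple way to ensure (T2).

**Proposition 3.3 (Rotating Tickets).** *Fix $q_1,\dots,q_n\in(0,1]$ and let $r_k=\prod_{j\le k}(1-q_j)$. For a single item and every $T$, there is a deterministic isolating request mechanism giving each agent $i$ at least*
$$\frac Tn\sum_k r_{k-1}\nu_i(q_k)-\tfrac12\sqrt T-n-1 .$$

*Proof.* Form $n$ blocks of $B=\lfloor T/n\rfloor$ rounds, and use a different cyclic shift of the priority order in each block. The agent in position $k$ holds one ticket $(L_k,b_k)$ for that block, where
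$$L_1=B,\qquad b_k=\lfloor q_kL_k\rfloor,\qquad L_{k+1}=L_k-b_k .$$
The item passes down the order, skipping finished tickets, until it meets an agent who answered $1$. Earlier positions take at most $\sum_{j<k}b_j$ items. So the item reaches position $k$ at least $L_k$ times, and (T2) holds.

We have $L_k\ge Br_{k-1}$, and (3) gives $M(L_k,b_k)\ge L_k\nu_i(q_k)-1-\frac12\sqrt{b_k}$. Sum over $k$, using $\sum_k\sqrt{b_k}\le\sqrt{nB}$ and $\sum_kr_{k-1}\nu_i(q_k)\le1$. ∎

The prior-free choice $q_k=1/n$ already gives the optimal fraction $1-(1-1/n)^n$ of ideal utility.

### 3.2 A Sufficient Condition for Honoring Every Ticket

A *contract profile* is a finite set $C$ of *classes*. Class $c$ has an owner, a rate $q_c\in(0,1]$ and a frequency $f_c\in(0,1]$. It stands for offers in an $f_c$ fraction of the rounds, a $q_c$ fraction of which may be accepted.

A *round rule* asks each agent at most once, naming one of her classes $c$ and a price $p_c\ge0$, and receives an answer $a_c$. It determines offer probabilities $x_c$, and a lottery over $\mathcal F$ that serves the owner of a named class $c$ with probability $x_ca_c$. The class, price and offer probability must obey the restriction in (T1). Classes that are not named have $x_c=0$.

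**Definition 3.4 (Certifiable Profile).** A contract profile is *certifiable* if, for every positive weight vector $w$, there is a round rule with prices at most $\sum_c w_c/q_c$ such that, **for all answers**,
$$\sum_c x_c\big(w_c+p_c(a_c-q_c)\big)\ \ge\ \sum_cw_cf_c.\tag{4}$$

In words, offers can fall short of their target only when agents accept more often than their rates allow. Algorithm 1 exploits this while favoring the classes that have had the fewest offers.

> **Algorithm 1: Fairness in Offers**
>
> **Input:** a certifiable profile, $\varepsilon\in(0,\frac1{10}]$, and a number $\Lambda$ at least as large as $n$, $|C|$, $1/\varepsilon$ and every $1/q_c$ and $1/f_c$.
>
> 1. Set $b=\lceil\varepsilon^{-2}\rceil$, $L_c=\lceil b/q_c\rceil$, $\eta=\varepsilon/\Lambda$ and $O_c=0$. Give class $c$ a *stock* of $N_c=\lfloor(1-5\varepsilon)Tf_c/L_c\rfloor$ tickets $(L_c,b)$. Give it an empty *account* for each multiple of $\varepsilon/n$ in $[0,\Lambda^2]$.
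> 2. In each of the first $\lceil(1-\varepsilon)T\rceil$ rounds:
>    - Choose $w$ with $w_cf_c\propto e^{-\eta O_c/f_c}$ and $\sum_cw_cf_c=1$. Run the round rule for $w$.
>    - When the rule names $c$ and $p_c$, round $p_c$ down to select an account. If no ticket there has mass at least $1$, move one ticket in from the stock.
>    - Ask the owner, naming a ticket of mass at least $1$ in that account. If there is none because the stock is empty, record $a_c=0$ and leave her ledger unchanged.
>    - Increase each $O_c$ by $x_c$.
> 3. Use the remaining rounds to finish all tickets, making offers to one agent at a time.

An agent's ledger consists of the stocks and accounts of her classes. Initially it depends only on her own classes, $\varepsilon$ and $T$.

**Theorem 3.5 (Delivery).** *If $T$ is at least a fixed polynomial in $\Lambda$, then Algorithm 1 is a ticket mechanism. Agent $i$'s ledger has value at least*
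$$(1-7\varepsilon)\,T\sum_{c\text{ owned by }i}f_c\,\nu_i(q_c).$$
*If the round rules have $x_c\in\{0,1\}$, the mechanism is deterministic.*

*Proof Sketch.* Within an account the price is almost constant, and the quotas bound $\sum_t x_c(a_c-q_c)$ from above independently of $T$. Summing (4) over rounds therefore eliminates the price terms. Multiplicative weights turn the resulting weighted bound into a bound for each class. The complete proof is in Appendix A. ∎

## 4 Dominant Strategies under General Feasibility Constraints

We can now state our first main result.

**Theorem 4.1 (Dominant Strategies for Every Constraint).** *Let $\mathcal F$ be downward-closed, let $\varepsilon>0$, and let $T\ge\mathrm{poly}(n,1/\min_i\alpha_i,1/\varepsilon)$.*

1. *There is a prior-free isolating request mechanism giving every agent $i$ at least $(1-\varepsilon)\frac\rho2\,\nu_i(\alpha_i)\,T$.*
2. *If $\mathcal F$ is a matroid, there is a deterministic prior-free isolating mechanism giving every agent $i$ at least $(1-\varepsilon)\rho\,\nu_i(\alpha_i)\,T$. For a single item it is a request mechanism.*

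The two parts use different round rules. A *sequential policy* asks agents one at a time, each at most once, naming a class. It asks an agent only if serving her would preserve feasibility, and it serves everyone who answers $1$.

**Lemma 4.2.** *Suppose a randomized sequential policy names each class $c$ with probability at least $f_c$ when the answers are independent with $\Pr[a_c=1]=q_c$. Then the profile is certifiable by rules with $x_c\in\{0,1\}$. For a single item, these rules can ask all their questions simultaneously.*

*Proof.* Fix $w$, and award $w_c$ whenever $c$ is named. Let $W(N,I)$ be the largest expected future award under independent answers, where $N$ is the set of agents not yet asked and $I$ is the set already served. By assumption, $W([n],\emptyset)\ge\sum_cw_cf_c$.

Run an optimal deterministic policy. When it names a class $c$ of agent $i$ in state $(N,I)$, set $x_c=1$ and
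$$p_c=W(N-i,I)-W(N-i,I+i).$$
Downward closure gives $p_c\ge0$, and clearly $p_c\le\sum_{c'} w_{c'}$. The Bellman equation reads $W(N,I)=w_c+W(N-i,I)-q_cp_c$. Hence, for either answer, $W$ drops by exactly $w_c+p_c(a_c-q_c)$. The policy stops only when $W=0$, so the left side of (4) equals $W([n],\emptyset)$.

For a single item, the policy stops at the first acceptance. So we may ask at once all the questions on the path where everyone declines, and set $x_c=1$ exactly when all earlier agents on that path decline. ∎

Sequential policies are too weak for general constraints. Take $k$ groups of $k$ agents with shares $1/k$, where only one group can be served (compare [27]). At rates $1/k$, a sequential policy serves fewer than two agents on average, while a planner serves $\Theta(\log k/\log\log k)$. The next rule avoids this loss by letting the real requests compete with fictitious ones.

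**Lemma 4.3.** *For every downward-closed $\mathcal F$, the profile in which each agent $i$ has one class, with $q_i=\alpha_i$ and $f_i=\rho/2$, is certifiable by simultaneous rules.*

*Proof.* Fix $w$, and put $u_i=w_i/\alpha_i$ and $p_i=u_i/2$. For each set $A$, fix a feasible subset $\mathrm{OPT}(A)\subseteq A$ of maximum $u$-weight.

Ask everyone, and let $S$ be the set of agents who answer $1$. Then draw $R$ as in Section 2.2 and serve $S\cap\mathrm{OPT}(S\cup R)$. The offer probability
$$x_i=\Pr\big[i\in\mathrm{OPT}(S\cup R\cup\{i\})\big]$$
does not depend on $a_i$. The probability that $i\in\mathrm{OPT}(S\cup R)$ is $x_i$ if $i\in S$, and $\alpha_ix_i$ otherwise. So the left side of (4) is
$$\frac12\sum_iu_ix_i(\alpha_i+a_i)\ \ge\ \frac12\,\mathbb E\,u(\mathrm{OPT}(S\cup R))\ \ge\ \frac12\,\mathbb E\,u(\mathrm{OPT}(R))\ \ge\ \frac\rho2\sum_iw_i .\qquad∎$$

*Proof of Theorem 4.1.* Part 1 follows from Lemma 4.3, Theorem 3.5 and Lemma 3.2, after rescaling $\varepsilon$.

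For part 2, take $q_i=\alpha_i$ and $f_i=\rho$. The proof of Lemma 4.2 only needs $W([n],\emptyset)\ge\rho\sum_iw_i$ for every $w$. Consider the agents in decreasing order of $u_i=w_i/\alpha_i$, and ask each one whenever this is feasible. Under independent answers, this is the matroid greedy algorithm run on $R$. Its expected award is
$$\sum_iw_i\Pr[i\text{ asked}]=\sum_iu_i\Pr[i\text{ served}]=\mathbb E\,u(\mathrm{OPT}(R))\ge\rho\sum_iw_i.\qquad∎$$

For a single item and equal shares, this priority order is that of DMMF with offers counted in place of wins.

## 5 Optimal Request Mechanisms for a Single Item

The rate $\alpha_i$ suits worst-case distributions, but other agents do better with a mix of rates. We let each agent choose her mix, subject to a limit on how often she blocks others.

**Definition 5.1 (Stopping Share).** A *plan* for share $\alpha$ is a random pair $(r,q)\in[0,1]^2$, consisting of a priority and a rate, such that
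$$\mathbb E\big[q\cdot\mathbf 1\{r\ge s\}\big]\le1-s^{\alpha}\qquad\text{for all }s\in[0,1].$$
The *stopping share* $\Psi(\alpha,\mathcal D)$ is the supremum of $\mathbb E[r^{1-\alpha}\nu(q)]$ over all plans.

**Theorem 5.2 (Guarantees for Every Distribution).** *For a single item, arbitrary shares and $T\ge\mathrm{poly}(1/\min_i\alpha_i,1/\varepsilon)$, there is a deterministic prior-free isolating request mechanism giving every agent $i$ at least $(1-\varepsilon)\Psi(\alpha_i,\mathcal D_i)\,T$. Moreover:*

- *(a) $\Psi(\alpha,\mathcal D)\ge\big(1-(1-\alpha)^{1/\alpha}\big)\nu(\alpha)\ge(1-1/e)\,\nu(\alpha)$.*
- *(b) $\Psi(\alpha,\mathcal D)\ge\Gamma\, g(\alpha,\mathcal D)$.*
- *(c) $n\Psi(1/n,\mathcal D)\ge\big(1-\frac{1+\ln n}{n}\big)P_n$.*
- *(d) For uniform values, $\Psi(\alpha,\mathcal D)\ge\alpha(1-2\alpha-4\alpha^2)$.*

*Proof Sketch.* Draw from all plans independently and ask in decreasing order of priority. An agent with priority $r$ is reached with probability at least $\prod_{j\ne i}r^{\alpha_j}=r^{1-\alpha_i}$, whichever plans the others chose. So Lemma 4.2 applies to every combination of plans. Parts (a) to (d) come from explicit plans. The complete proof is in Appendix B. ∎

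These bounds are essentially the best possible with one bit per round, even without incentive constraints.

**Proposition 5.3.** *If all agents have distribution $\mathcal D$, then under any single-item request mechanism and any strategy profile, the expected welfare per round is at most $P_{n+1}\le(1+1/n)P_n$.*

*Proof.* Condition on everything before the round. Let $Y_i$ be the expected value of agent $i$ given her bit, and let $\mu=\mathbb EV$. The welfare is at most $\mathbb E\max(\mu,Y_1,\dots,Y_n)$.

The $Y_i$ are independent, and each takes at most one value above $\mu$. Inspect the agents in decreasing order of that value and stop at the first who attains it. If nobody does, take a fresh draw from $\mathcal D$. This stopping rule uses at most $n+1$ draws and earns exactly $\mathbb E\max(\mu,Y_1,\dots,Y_n)$.

The second inequality holds because the increments $P_{k+1}-P_k=\mathbb E(V-P_k)^+$ are nonincreasing. ∎

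In particular, no request mechanism improves the constant $\Gamma$ in (b).

## 6 The Cost of Dominant Strategies

We now consider all single-item mechanisms. They may randomize, use any finite message spaces, and depend on the distribution.

**Theorem 6.1 (Limit on Dominant Strategies).** *Let all agents have a distribution $\mathcal D$ with support $[0,1]$. Suppose that for some $\beta>0$ and $z\in[0,1)$,*
$$\mathbb E(V-\theta)^+\le\frac{(1-\theta)^2}{\beta+1-\theta}\qquad\text{for all }\theta\in[z,1].\tag{5}$$
*If every agent has a dominant strategy, then the robust utilities sum to at most $\kappa T$, where*
$$\kappa=1-\frac{\beta}{n+\beta/(1-z)} .$$

*Proof Sketch.* We use backward induction. The agents' guarantees must survive every profile of current values, so it suffices to find one profile at which a round contributes at most $\kappa$. We find one by averaging over profiles in which at most one agent has value $1$, and the rest are drawn from an auxiliary distribution. The complete proof is in Appendix C. ∎

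Let $\mathcal D_\beta$ be the distribution on $[0,1]$ with distribution function $\beta^2/(\beta+1-\theta)^2$.

**Corollary 6.2.** *Consider the largest total robust utility per round attainable with dominant strategies, as $T\to\infty$.*

1. *For $\mathcal D_\beta$ it is exactly $P_n=n/(n+\beta)$. With $\beta=2n/3$, this is less than $0.94$ of the first best for all $n\ge2$, and less than $0.879$ of it for large $n$.*
2. *For uniform values it is $1-2/n+O(n^{-3/2})$, whereas the first best is $1-1/(n+1)$. The prior-free mechanism of Theorem 5.2 attains this estimate.*

*Proof.* For $\mathcal D_\beta$, inequality (5) is an equality with $z=0$. The stopping recursion becomes
$$\frac1{1-P_{k+1}}=\frac1{1-P_k}+\frac1\beta,$$
so $P_n=n/(n+\beta)=\kappa$. Proposition 3.3, with the rates in (1), attains this value.

For $\beta=2n/3$ we have $\kappa=0.6$. The first best is $1-\int_0^1(1+\frac{3y}{2n})^{-2n}dy$. It exceeds $0.6384$ at $n=2$ and increases to $1-(1-e^{-3})/3>0.6832$.

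For uniform values, $\mathbb E(V-\theta)^+=(1-\theta)^2/2$. Apply Theorem 6.1 with $z=1-n^{-1/2}$ and $\beta=2-n^{-1/2}$, and compare with Theorem 5.2(d). ∎

In a mechanism that is not isolating, equilibrium utilities may exceed robust utilities. They still cannot approach the first best.

**Theorem 6.3.** *Let $n$ be sufficiently large and let all agents have distribution $\mathcal D_{2n/3}$. Every profile of dominant strategies, in every mechanism, has expected welfare at most $0.675\,T+n$. The first best exceeds $0.683\,T$.*

The proof is in Appendix C.

## 7 Discussion

Promising agents offers, with quotas on their acceptances, removes the need to reason about opponents. For a single item and for matroids, this costs nothing in the worst-case fraction of ideal utility. It necessarily costs a constant fraction of the first best.

Several questions remain open. With unrestricted messages, the fraction of the fair floor that dominant strategies can guarantee lies between $0.745$ and $0.879$. We do not know whether the factor $2$ in Theorem 4.1 can be reduced. We have not optimized the horizon in Theorem 3.5, and for general constraints we make no claim about running time. Finally, isolation relies on an agent's indifference to the timing of her offers, so values that are correlated over time will need a different idea.

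## A Complete Proof of Theorem 3.5

We show that $T\ge\Lambda^{17}$ suffices. Condition (T1) is inherited from the round rules. To prove (T2), fix an arbitrary sequence of answers.

We use the following bounds. We have $\Lambda\ge10$, $b\le2\Lambda^2$ and $L_c\le2\Lambda^3$. Since $\sum_cw_cf_c=1$, all prices are at most $\Lambda^2$. There are at most $2\Lambda^5$ accounts in total.

**Step 1: acceptances in one account.** An account of class $c$ contains at most $L_c(b+1)\le3\Lambda^5-1$ kinds of tickets. A ticket is moved in only when each kind has mass below $1$. So the total mass in the account never exceeds $3\Lambda^5$.

Suppose $k$ tickets have been moved into the account. The accepted mass $\sum_tx_ca_c$ is at most $bk$. At least $k-3\Lambda^5$ units of mass have been finished, so the offered mass $\sum_tx_c$ is at least $L_c(k-3\Lambda^5)^+$. Since $q_cL_c\ge b$,
$$\sum_{t\text{ using the account}}x_c(a_c-q_c)\le3\Lambda^5b\le6\Lambda^7 .$$
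Rounds in which an empty stock forces $a_c=0$ only decrease the left side.

**Step 2: weighted offers.** At most $n$ classes are named in a round. Rounding the prices therefore changes the left side of (4) by at most $\varepsilon$. Sum (4) over the rounds of the main loop and apply Step 1 to each account. This gives
$$\Sigma:=\sum_t\sum_cw_cx_c\ \ge\ (1-\varepsilon)^2T-2\Lambda^5\cdot\Lambda^2\cdot6\Lambda^7\ \ge\ (1-3\varepsilon)T .$$

**Step 3: offers to each class.** Let $Z=\sum_ce^{-\eta O_c/f_c}$. We have $\eta x_c/f_c\le\varepsilon$, and $e^{-y}\le1-(1-\varepsilon)y$ for $y\in[0,\varepsilon]$. So each round multiplies $Z$ by at most $1-(1-\varepsilon)\eta\sum_cw_cx_c$. At the end of the main loop, every class satisfies $e^{-\eta O_c/f_c}\le|C|\,e^{-(1-\varepsilon)\eta\Sigma}$. Hence
$$\frac{O_c}{f_c}\ge(1-\varepsilon)\Sigma-\frac{\ln|C|}{\eta}\ge(1-5\varepsilon)T .$$
If the stock of $c$ were still nonempty, every offer counted in $O_c$ would have been charged to one of fewer than $N_c$ tickets. That would give $O_c<N_cL_c\le(1-5\varepsilon)Tf_c$, a contradiction. So all stocks are empty.

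**Step 4: the final rounds.** Clear each account in decreasing order of $\ell$. In each round, offer a single agent the smaller of $1$ and the mass of her current ticket. Such a round either delivers a full offer or exhausts one kind of ticket for good. The number of rounds needed is at most
$$2\Lambda^5\cdot3\Lambda^5\cdot(2\Lambda^3+1)\le\varepsilon T-1 .$$
This proves (T2).

**Step 5: the value of a ledger.** Since $L_c/f_c\le\varepsilon T$, we have $N_cL_c\ge(1-6\varepsilon)Tf_c$. By (3) and $b/q_c\le L_c\le(b+1)/q_c$,
$$\frac{M(L_c,b)}{L_c}\ge\Big(1-\frac\varepsilon2\Big)\frac b{b+1}\,\nu_i(q_c)\ge(1-\varepsilon)\,\nu_i(q_c).$$
Multiplying the two bounds and summing over agent $i$'s classes gives the stated value.

Finally, if all $x_c\in\{0,1\}$, then all masses are integers and no lottery is ever needed. ∎

## B Complete Proof of Theorem 5.2

### B.1 Bounds on the Stopping Share

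Let $q(r)\in(0,1]$ be defined for almost every $r$ in an interval $J\subseteq[0,1]$. Define its *cost* by
$$K=\int_J\frac{\alpha r^{\alpha-1}}{q(r)}\,dr .$$
Draw $r\in J$ with density $\alpha r^{\alpha-1}/(q(r)\max(K,1))$ and use the rate $q(r)$. With the remaining probability, use the rate $0$. This is a plan, so
$$\Psi(\alpha,\mathcal D)\ge\frac{\alpha}{\max(K,1)}\int_J\mathcal V(q(r))\,dr.\tag{6}$$

**Part (a).** Take $q(r)=\alpha$ on $J=[(1-\alpha)^{1/\alpha},1]$. Then $K=1$, and (6) is the claimed bound.

**Part (b).** Let $\gamma=\alpha/(1-\alpha)$. For $m\in(0,1)$, set
$$q=1-m^\gamma,\qquad r=1-\Gamma+\Gamma m\Big(1+\frac{1-m^\gamma}{\gamma}\Big).$$
Then $dr=(\Gamma q/\alpha)\,dm$, and $r$ increases from $1-\Gamma$ to $1$. By Fubini's theorem,
$$\alpha\int\mathcal V(q)\,dr=\Gamma\int_0^1\nu(1-m^\gamma)\,dm=\Gamma\int_0^1Q(y)\,y^{1/\gamma}dy=\Gamma g(\alpha,\mathcal D).$$
It remains to show that the cost $K=\Gamma\int_0^1r^{-1/(1+\gamma)}dm$ is at most $1$.

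For $y\ge0$ we have $(1+y)^{1+\gamma}\le e^{\gamma y}+(e^{\gamma y}-1)/\gamma$. Indeed, the two sides agree at $0$, and their derivatives are $(1+\gamma)(1+y)^\gamma\le(1+\gamma)e^{\gamma y}$. Put $y=-\ln m$ and multiply by $m^{1+\gamma}$ to get
$$\big(m(1-\ln m)\big)^{1+\gamma}\le m\Big(1+\frac{1-m^\gamma}\gamma\Big).$$
Convexity of $s\mapsto s^{1+\gamma}$ now gives $\big(1-\Gamma+\Gamma m(1-\ln m)\big)^{1+\gamma}\le r$. So $K\le1$ by (2).

**Part (c).** Use the rates $q_1\le\dots\le q_n=1$ from (1), and set $q(r)=q_k$ on $(r_k,r_{k-1}]$. Then $\int_0^1\mathcal V(q(r))\,dr=P_n$. The integrand is nondecreasing, so its integral over $J=[1/n,1]$ is at least $(1-1/n)P_n$.

Let $h_k$ be the integral of $1/r$ over $(r_k,r_{k-1}]\cap J$. Then $\sum_kh_k=\ln n$. From $h_k\le-\ln(1-q_k)$ we get $h_k(1-q_k)\le q_k$, that is, $h_k/q_k\le1+h_k$. Hence
$$K\le\frac1n\sum_k\frac{h_k}{q_k}\le1+\frac{\ln n}n,$$
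and (6) gives the claim.

**Part (d).** We may assume $\alpha<1/2$, since otherwise the bound is negative. Take $q(r)=2\alpha/\sqrt r$ on $J=[4\alpha^2,1]$. Then $K\le\int_0^1\frac{dr}{2\sqrt r}=1$ and $\mathcal V(q(r))=1-\alpha/\sqrt r$. Apply (6).

### B.2 The Mechanism

Let $\varepsilon\le1/10$. For an agent with share $\alpha$, put $\delta=1/\lceil1/(\varepsilon\alpha)\rceil$. Her *menu* consists of the vectors $(f_1,\dots,f_{1/\delta})$ of nonnegative multiples of $\delta^3$ such that
$$f_k\le\mathbb E\big[r^{1-\alpha}\mathbf 1\{q=k\delta\}\big]\qquad\text{for all }k$$
holds for some plan whose rates are multiples of $\delta$. The menu is finite and does not depend on any distribution. In the opening stage she chooses one vector. She then owns a class with rate $k\delta$ and frequency $f_k$ for each $k$ with $f_k>0$.

**Every combination of choices is certifiable.** Draw $(r_i,q_i)$ independently from the corresponding plans. Ask the agents with $q_i>0$ in decreasing order of $r_i$, until one accepts. Given $(r_i,q_i)$ with $q_i>0$, agent $i$ is asked with probability at least
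$$\prod_{j\ne i}\Big(1-\mathbb E\big[q_j\mathbf 1\{r_j\ge r_i\}\mid r_i\big]\Big)\ge r_i^{1-\alpha_i}.$$
So Lemma 4.2 applies, and we run Algorithm 1. One value of $\Lambda$, polynomial in $1/\min_i\alpha_i$ and $1/\varepsilon$, works for all choices. An agent's ledger depends only on her own choice, so the mechanism is isolating by Lemma 3.2.

**The menu contains a good choice.** Take any plan $(r,q)$, and let $\hat r=(1-\delta)^{1/\alpha}r$. With probability $1-\delta$, independently, let $\hat q$ be $q$ rounded up to a multiple of $\delta$. Otherwise let $\hat q=0$.

For $\hat s=(1-\delta)^{1/\alpha}s$ with $s\le1$,
$$\mathbb E\big[\hat q\,\mathbf 1\{\hat r\ge\hat s\}\big]\le(1-\delta)(1-s^\alpha)+\delta=1-\hat s^{\alpha}.$$
For larger $\hat s$ the left side is $0$. So $(\hat r,\hat q)$ is a plan. Its objective is at least $(1-\delta)^{1/\alpha}\ge1-\varepsilon$ times that of $(r,q)$.

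Rounding its frequencies down to multiples of $\delta^3$ loses at most $\delta^2\nu(1)\le\varepsilon^2\nu(\alpha)$, which is at most $\varepsilon\Psi$ by part (a). So some menu entry has $\sum_kf_k\nu(k\delta)\ge(1-2\varepsilon)\Psi$. By Theorem 3.5, its ledger is worth at least $(1-9\varepsilon)\Psi T$. Rescaling $\varepsilon$ completes the proof. ∎

## C Complete Proofs from Section 6

Write $\varphi(\theta)=\mathbb E(V-\theta)^+$, where $V\sim\mathcal D$.

### C.1 A One-Round Bound

**Lemma C.1.** *Assume (5). Let $x_i\ge0$ and $u_i$ be functions on $[0,1]^n$ with $\sum_ix_i\le1$. Suppose each $u_i(\cdot,v_{-i})$ is convex and piecewise linear, with subgradient $x_i(v)$ at $v_i$. Define*
$$H_i(v)=v_ix_i(v)-u_i(v)+\mathbb E\,u_i(V,v_{-i}).$$
*Then $\sum_iH_i(v)\le\kappa$ for some $v$.*

*Proof.* Fix $i$ and $v_{-i}$. We can write
$$u_i(y,v_{-i})=\text{const}+\sum_\theta\lambda_\theta(y-\theta)^+,\qquad x_i(y,v_{-i})=\sum_\theta\lambda_\theta\chi_\theta(y).$$
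The sums run over finitely many $\theta\in[0,1]$, and $\lambda_\theta\ge0$. The function $\chi_\theta$ is $0$ below $\theta$, is $1$ above $\theta$, and lies in $[0,1]$ at $\theta$. It follows that
$$\tilde H_i:=H_i-zx_i=\sum_\theta\lambda_\theta\,\psi_\theta(y),\qquad\text{where }\psi_\theta(y)=\varphi(\theta)+(\theta-z)\chi_\theta(y).$$
We will only evaluate this at $y\ge z$. Since $\theta+\varphi(\theta)$ is nondecreasing, a term with $\theta<z$ is at most the term with $\theta=z$ and $\chi\equiv1$. So we may assume $\theta\ge z$.

Let $s(\theta)=(1-\theta)/(\beta+1-\theta)$. Let $Y\in[z,1]$ satisfy $\Pr[Y>\theta]=s(\theta)$ for $\theta\in[z,1]$, with the remaining mass at $z$. By (5), $\varphi(\theta)\le(1-\theta)s(\theta)$. Therefore
$$\mathbb E\,\psi_\theta(Y)\le(1-z)s(\theta)\le(1-z)\,\mathbb E\,\chi_\theta(Y).\tag{7}$$
With $\omega=\beta/(1-z)$, we also get
$$\omega\,\mathbb E\,\psi_\theta(Y)+\psi_\theta(1)\le(\beta+1-\theta)s(\theta)+(\theta-z)\chi_\theta(1)=(1-z)\chi_\theta(1).\tag{8}$$

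Let $\mathbf Y$ consist of $n$ independent copies of $Y$, and let $\mathbf Y^j$ be $\mathbf Y$ with coordinate $j$ replaced by $1$. Apply (8) to the pair $\mathbf Y,\mathbf Y^i$, and apply (7) to each $\mathbf Y^j$ with $j\ne i$. This yields
$$\omega\,\mathbb E\tilde H_i(\mathbf Y)+\sum_j\mathbb E\tilde H_i(\mathbf Y^j)\le(1-z)\sum_j\mathbb E\,x_i(\mathbf Y^j).$$
Summed over $i$, the right side is at most $(1-z)n$. So some $v$ has $\sum_i\tilde H_i(v)\le(1-z)n/(\omega+n)$. For this $v$,
$$\sum_iH_i(v)\le z+\frac{(1-z)n}{\omega+n}=\kappa.\qquad∎$$

### C.2 Proof of Theorem 6.1

Call an opposing strategy *simple* if it is a deterministic function of the public transcript. There are finitely many simple strategies.

For a public history $h$ between rounds, let $B_i(h,\sigma)$ be agent $i$'s best expected future utility against a simple $\sigma$. Let $G_i(h)=\min_\sigma B_i(h,\sigma)$. Call $h$ *regular* if each agent has one continuation strategy that is optimal against all simple $\sigma$.

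The empty history is regular, and agent $i$'s robust utility is at most $G_i(\emptyset)$. So it suffices to prove the following by induction on $k$:
$$\sum_iG_i(h)\le\kappa k\quad\text{for every regular }h\text{ with }k\text{ rounds left}.\tag{9}$$
The case $k=0$ is trivial, so fix a regular $h$ with $k\ge1$.

A *move* $m_i$ is a deterministic rule for agent $i$'s messages in the coming round. A profile $m$ of moves determines the probabilities $x_i(m)$ of being served, and the law of the next history $h'$.

Fix agent $i$'s optimal continuation strategy and condition on her private coins. The strategy then selects a move $m_i(v_i)$. It is optimal against finitely many $\sigma$, so for almost all coins and almost all $v_i$ it is also conditionally optimal against all of them. Fix such coins, and call such values *typical*. Every typical $v_i$ has two properties.

- **(P1)** For all moves $m_{-i}$ and all simple continuations $\sigma$, the move $m_i(v_i)$ maximizes $v_ix_i(m)+\mathbb E[B_i(h',\sigma)\mid m]$ over $m_i$.
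- **(P2)** At every $h'$ that has positive probability under $m_i(v_i)$ and some $m_{-i}$, her continuation is again optimal against all simple $\sigma$.

Typical values are dense in $[0,1]$, and there are finitely many moves. To each atypical $v_i$, assign a move used by a sequence of typical values converging to $v_i$. By continuity, (P1) then holds for all $v_i$. By (P2), for every $v\in[0,1]^n$, all histories that can follow the profile $m(v)$ are regular.

The opponents can choose their continuation separately for each $h'$. In particular, they can choose one that attains $G_i(h')$ at every $h'$. So by (P1), the move $m_i(v_i)$ attains the maximum in
$$u_i(v)=\max_{m_i}\Big\{v_i\,x_i\big(m_i,m_{-i}(v_{-i})\big)+\mathbb E\big[G_i(h')\,\big|\,m_i,m_{-i}(v_{-i})\big]\Big\}.$$
Hence $u_i$ and $x_i(v):=x_i(m(v))$ satisfy the hypotheses of Lemma C.1.

The opponents may play $m_{-i}(v_{-i})$ and then this worst continuation. Therefore $G_i(h)\le\mathbb E\,u_i(V,v_{-i})$ for every $v$. The induction hypothesis gives
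$$\sum_i\big(u_i(v)-v_ix_i(v)\big)=\mathbb E\Big[\sum_iG_i(h')\,\Big|\,m(v)\Big]\le\kappa(k-1).$$
Combining the two bounds, $\sum_iG_i(h)\le\sum_iH_i(v)+\kappa(k-1)$ for every $v$. Lemma C.1 now gives (9).

An opening stage is treated in the same way with $x\equiv0$. Then $H_i\equiv0$, so it adds nothing to the bound. ∎

### C.3 Proof of Theorem 6.3

Here $\kappa=0.6$, and the mean value is $\mu=1/(\beta+1)\le3/(2n)$. Let all agents play dominant strategies, and condition on their coins. By (P2), almost surely every history reached is regular, and the continuation strategies remain optimal against all simple $\sigma$.

Call agent $i$ *settled* at $h$ if $B_i(h,\sigma)$ does not depend on $\sigma$. The others' actual play is a mixture of simple strategies that is independent of her future values. So a settled agent's expected future utility is exactly $G_i(h)$.

**Unsettled agents reveal nothing.** Suppose $h'$ can follow $h$ under some $m_{-i}$ and a typical value of agent $i$, and suppose $i$ is not settled at $h'$. Choose two simple strategies that play $m_{-i}$ now and differ only after $h'$, such that her values at $h'$ differ by some $\Delta>0$. Let $J(v_i)$ and $J'(v_i)$ be the corresponding maxima in (P1). Both are continuous in $v_i$. At typical values,
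$$J(v_i)-J'(v_i)=\Delta\cdot\Pr[h'\mid m_i(v_i),m_{-i}].$$
The right side is $0$ if $m_i(v_i)$ is inconsistent with $h'$, and it is one fixed positive number otherwise. By continuity and density, it equals that positive number at all typical values.

This has two consequences. First, $i$ is not settled at $h$, so the set of settled agents can only grow. Second, almost all of her values are consistent with $h'$. Given the past and $h'$, her value in this round therefore still has mean $\mu$.

**Welfare while fewer than $0.95n$ agents are settled.** The winner of a round is of one of three kinds.

- She is already settled. Such winners contribute at most the expected maximum of the settled agents' values, which is at most $1-\int_0^1e^{-2.85y}dy<0.67$ per round.
- She becomes settled in this round. This happens in at most $n$ rounds.
- She is still unsettled after the round. Such winners contribute at most $\mu$ per round.

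**Welfare afterwards.** Apply (9) at the first history at which at least $0.95n$ agents are settled. These agents receive at most $0.6$ per remaining round in total. The others receive at most $0.05n\mu\le0.075$ per round.

For large $n$ we have $0.67+\mu\le0.675$, so the expected welfare is at most $0.675\,T+n$. The first best was computed in the proof of Corollary 6.2. ∎
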